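# Exact threshold for an infinite mean transmittance in a coherently amplifying random chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional tight-binding model with uniform gain $\eta$ and site energies distributed uniformly over an interval of width $W$. The random phase approximation predicts an infinite mean transmittance, whereas simulations of this model were taken to show a finite one. We prove that both behaviors occur and are separated by a critical disorder $W_c$. Below $W_c$ the transmittance of a long chain is non-self-averaging with a finite mean. Above $W_c$ the mean is infinite for every sufficiently long chain. At the band center we determine $W_c$ for every gain. It is infinite for $\eta\ge1$, equals $2\eta^{3/2}/\sqrt{1-\eta}$ for $1/2\le\eta<1$, and is fixed by an explicit finite equation for smaller $\eta$. For weak gain $W_c\simeq2.680\,\eta^{3/2}$ at the band center, while $W_c\propto\eta^2$ at every other energy in the band. The stationary distribution of the reflectance has bounded support below $W_c$ and a power-law tail above it.

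## I. INTRODUCTION

A random medium with coherent gain both amplifies and reflects an incident wave. The typical transmittance $t$ of a long sample decays exponentially, at the same rate as in the corresponding absorbing sample [1,2]. The reflectance $r$ approaches a stationary distribution, which Pradhan and Kumar [3] obtained in the random phase approximation (RPA):
$$P_s(r)=\frac{D}{(r-1)^2}\,e^{-D/(r-1)},\qquad r>1 .$$
Here $D$ measures gain relative to disorder. The mean of this distribution is infinite. Using the RPA for Gaussian white noise, Freilikher, Pustilnik and Yurkevich [4] found that rare resonant realizations also make $\langle t\rangle$ infinite at finite length.

Joshi and Jayannavar [5] examined these predictions numerically for a lattice with bounded disorder. They concluded that $t$ is non-self-averaging but has a finite mean. They also saw $P_s(r)$ collapse onto $r=1$ at strong gain, contrary to the RPA. Later work on the lattice model concerned crossover lengths and weak-disorder expansions [6,7]. The related statistics of reflection resonances has been developed in the white-noise limit [8].

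The closest exact result is that of Tsironis and Moustakas [9]. For identical lossy scatterers at random spacings they found the support of the reflection amplitude and a criterion for perfect absorption, and noted that these carry over to gain. Their method needs a random phase that covers the whole circle, and they leave open the case in which circles are replaced by arcs. Bounded site disorder is a case of this kind, since each site sweeps out only an arc.

In this paper we find the range of validity of the conclusion of Ref. [5]. It holds for long chains below a critical disorder $W_c$ and fails above it. In particular it fails for the parameters on which it was based. We compute $W_c$ exactly at the band center, and asymptotically for weak gain at every energy in the band. Neither the RPA nor simulation is used.

We borrow two ideas. Invariant discs are a classical tool for continued fractions [10]. Optimal control has been used to show that extremal resonators switch between the extreme allowed values of the medium [11].

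The next section reduces the scattering problem to a continued fraction. Section III contains the results with their proofs, and Sec. IV the conclusions.

## II. ANALYTICAL PROCEDURE

The sample occupies the sites $1\le n\le N$, where
$$\psi_{n+1}+\psi_{n-1}+(\epsilon_n+i\eta)\psi_n=E\psi_n .$$
The $\epsilon_n$ are independent and uniform on $[-w,w]$, with $w=W/2>0$, and $\eta>0$ is the gain. In the two leads $\epsilon_n=\eta=0$, and $E=2\cos k$ with $0<k<\pi$. This is the model of Ref. [5] up to complex conjugation. As there, $t$ and $r$ refer to the stationary scattering problem. Its relation to time evolution above the lasing threshold is a separate question [12].

We write $f\asymp g$ if $f/g$ lies between two positive constants. Constants do not depend on the realization or, unless stated, on $N$.

Put $\psi_n=i^n\phi_n$, $v_n=-\epsilon_n$ and $z_n=\phi_n/\phi_{n-1}$. Then
$$\phi_{n-1}=a_n\phi_n+\phi_{n+1},\qquad z_n=\frac1{a_n+z_{n+1}},\qquad a_n=\eta+i(E+v_n). \tag{1}$$
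With $\zeta=\sin k-i\cos k$, the left- and right-moving lead waves are $\phi_n=\zeta^n$ and $\phi_n=(-\bar\zeta)^n$. Take the outgoing solution $\phi_N=1$, $\phi_{N+1}=-\bar\zeta$, and set $\Delta=\phi_0-\bar\zeta\phi_1$. Matching to the left lead gives
$$t=\frac{4\sin^2k}{|\Delta|^2},\qquad r=\frac{|\phi_0+\zeta\phi_1|^2}{|\Delta|^2}. \tag{2}$$

Let $Q=Q(a_1,\dots,a_N)$ be the value of $\phi_0$ when $\phi_N=1$ and $\phi_{N+1}=0$. Let $x=Q(a_2,\dots,a_N)/Q$ and $x'=Q(a_1,\dots,a_{N-1})/Q$. These are the finite continued fractions read from the two ends. The determinant identity for continuants gives $Q(a_2,\dots,a_{N-1})/Q=xx'+\delta_N$, with $\delta_N=(-1)^NQ^{-2}$. Expanding (2) in the two end sites, we obtain
$$t=\frac{4\sin^2k\,|Q|^{-2}}{|(\zeta-x)(\zeta-x')+\delta_N|^2},\qquad
r=\left|\frac{(\bar\zeta+x)(\zeta-x')-\delta_N}{(\zeta-x)(\zeta-x')+\delta_N}\right|^2. \tag{3}$$

**Lemma 1.** *If $\operatorname{Re}z_{N+1}\ge0$, then $\operatorname{Re}z_n>0$ and $|z_n|\le1/\eta$ for $n\le N$. Moreover $|z_1\cdots z_N|^2\le C\lambda^N$, where $\lambda=(1+2\eta)^{-1/2}$.*

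*Proof.* The first claims follow from (1). The current $J_n=\operatorname{Re}(\phi_{n-1}\bar\phi_n)$ satisfies
$$J_n=\eta|\phi_n|^2+J_{n+1}. \tag{4}$$
Hence $J_n-J_{n+2}=\eta(|\phi_n|^2+|\phi_{n+1}|^2)\ge2\eta J_{n+1}\ge2\eta J_{n+2}$. Iterate this inequality, and use $J_N\ge\eta|\phi_N|^2$ and $J_1\le|\phi_0|^2/\eta$. ∎

In particular $|Q|^{-2}\le C\lambda^N$. We also have
$$\frac{\partial z_1}{\partial z_{N+1}}=(-1)^N(z_1\cdots z_N)^2,\qquad \frac{\partial z_1}{\partial v_n}=i(-1)^n(z_1\cdots z_n)^2. \tag{5}$$
Thus $z_1$ converges uniformly, as $N\to\infty$, to a limit $Z(v)$ that does not depend on the bounded terminal value. On $[-w,w]^{\mathbb N}$, $Z$ and its partial derivatives are continuous in the product topology. Its range $K(W)$ is compact and increases with $W$. Any closed, nonempty subset of the right half-plane that is invariant under all the steps (1) contains $K$. We define
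$$W_c(E,\eta)=\min\{W:\ \zeta\in K(W)\},$$
with $W_c=\infty$ if the set is empty. The minimum is attained by compactness.

For a constant $a$ with $\operatorname{Re}a=\eta$, let $z_*$ be the root of $z=1/(a+z)$ in the right half-plane. Then
$$R(z)=\frac{z-z_*}{z+1/z_*}\quad\text{satisfies}\quad R\Big(\frac1{a+z}\Big)=-z_*^2R(z). \tag{6}$$
For $a=\eta$ the root is $\rho=\sqrt{1+\eta^2/4}-\eta/2$.

**Lemma 2.** *There is $n_0=n_0(E,\eta)$ with the following property. If $z_1=\zeta$ and $\operatorname{Re}z_n>0$ for $n\le n_0$, then the numbers $(z_1\cdots z_n)^2$, $n\le n_0$, span $\mathbb C$ over $\mathbb R$.*

*Proof.* Otherwise $z_2,\dots,z_{n_0}$ have real squares, and so are real and positive. Taking real parts in (1) gives $z_2=\sin k-\eta<\rho$ and $z_n=1/(\eta+z_{n+1})$. By (6), $|R(z_n)|=\rho^{-2(n-2)}|R(z_2)|$, which grows without bound. But $|R(z)|<1$ for $z>0$. This is a contradiction for large $n_0$. ∎

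## III. RESULTS AND DISCUSSION

We first show that $W_c$ governs the statistics of the transmittance.

**Theorem 1.** *$W_c$ is positive, and it is finite exactly when $\eta<\sin k$.*

*(a) Let $W<W_c$. For all large $N$, every realization has $t\le C\lambda^N$ and $r\le C$. There are $\gamma,\sigma>0$ such that*
$$\langle t\rangle\asymp e^{-\gamma N},\qquad \langle t^2\rangle/\langle t\rangle^2\asymp e^{\sigma N}.$$

*(b) Let $W>W_c$. For every sufficiently large $N$,*
$$\operatorname{Prob}(t>\tau)\asymp\operatorname{Prob}(r>\tau)\asymp1/\tau\qquad(\tau\to\infty),$$
*with constants depending on $N$. In particular $\langle t\rangle=\langle r\rangle=\infty$.*

*Proof.* Since $Z(0)\ne\zeta$, we have $W_c>0$. The equation $z_1=\zeta$ requires $\operatorname{Re}z_2=\sin k-\eta$, so it requires $\eta<\sin k$. Conversely, take $v_n=-E$ for $n\ge3$. Then $z_3=\rho$, and varying $v_2$ gives $\operatorname{Re}z_2$ any value in $(0,\rho]$. If $\eta<\sin k$ this includes $\sin k-\eta$, and $v_1$ then matches the imaginary part.

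(a) For large $N$, both $x$ and $x'$ are uniformly close to $K$, and hence bounded away from $\zeta$. By (3), $r$ is bounded and $t\asymp|Q|^{-2}$.

Joining two blocks multiplies their continuants together with a factor $1+x'x$. Here $x'$ belongs to the first block and $x$ to the second. Since $\operatorname{Re}(1/x'+x)\ge\eta$ and $|x'|\asymp1$, this factor has modulus $\asymp1$. The moments of $|Q|^{-2}$ are therefore multiplicative in the length up to constants. Subadditivity gives the stated estimates with $\gamma>0$ and $\sigma\ge0$.

Suppose that $\sigma=0$. Then $X_N=e^{\gamma N}|Q|^{-2}$ satisfies $\langle X_N\rangle\asymp\langle X_N^2\rangle\asymp1$. A constant potential has $|Q|^{-1/N}\to|z_*|$, and this rate varies with the constant. So there are blocks, of positive probability, on which $|\ln X|$ is as large as we please. Disjoint blocks are independent, so $\sup_N|\ln X_N|=\infty$ almost surely.

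Let $T$ be the first length at which $|\ln X_T|>A$. On $\{T\le N\}$, given the first $T$ sites, the conditional mean of $X_N^j$ is $\asymp X_T^j$ for $j=1,2$. Also $X_T\le e^{-A}(1+X_T^2)$. Therefore
$$\langle X_N\rangle\le e^A\operatorname{Prob}(T>N)+Ce^{-A}\big(1+\langle X_N^2\rangle\big).$$
Letting $N\to\infty$ and then $A\to\infty$ contradicts $\langle X_N\rangle\asymp1$.

(b) Choose $v^*$ with $Z(v^*)=\zeta$ and $|v_n^*|\le W_c/2<w$. By (5) and Lemma 2, $Z$ is a local diffeomorphism at $v^*$ as a function of two suitable site energies.

Let $M=\lfloor N/2\rfloor$. Truncate the fraction at $z_{M+1}=0$ for odd $N$, and at $z_{M+1}=-i$ for even $N$. The truncation converges uniformly to $Z$. By stability of the Brouwer degree, for large $M$ it takes the value $\zeta$ at a point close to $v^*$.

Now reflect the potential about the center of the sample, with $v_{M+1}=0$ if $N$ is odd. The terminal conditions say $\psi_{M+1}=0$ and $\psi_{M+1}=\psi_M$ respectively. They allow an odd or an even extension of $\psi$, which is outgoing in both leads. Hence $\Delta$ has a zero in the interior of the cube $[-w,w]^N$.

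We next show that $\Delta:\mathbb R^N\to\mathbb C$ has real rank two at every zero when $N\ge2n_0$. Up to a constant, $\Delta$ is the determinant of a symmetric tridiagonal matrix. At a zero its kernel is spanned by the outgoing mode $\psi$, so its adjugate is a nonzero multiple of $\psi\psi^{T}$. Thus $\partial\Delta/\partial v_n\propto\psi_n^2$, with a common nonzero factor.

By (4), $J_n$ is nonincreasing and $J_{n+2}<J_n$. Reversing the chain replaces $J_n$ by $-J_{N+2-n}$. After a reversal if necessary, we therefore have $J_n>0$ for $n\le n_0$. Lemma 2 now gives rank two.

Near each zero, $\operatorname{Re}\Delta$ and $\operatorname{Im}\Delta$ can thus be used as coordinates. Compactness gives $\operatorname{Prob}(|\Delta|<\delta)\le C\delta^2$, and the interior zero gives the matching lower bound. The numerators in (2) are bounded and do not vanish at zeros of $\Delta$. This proves (b). ∎

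Ref. [5] inferred a finite mean from data at $E=0$, $W=1$, $\eta=0.1$ and from an energy scan at $N=100$. For these values of $E$, $W$ and $\eta$, **the mean is infinite for every $N\ge80$**.

To see this, use the symmetric construction above with $v_3=\dots=v_M=0$. Equation (6) gives $|R(z_3)|\le\rho^{77}<0.022$, where $\rho=0.9512\ldots$. Hence $0.9<\operatorname{Re}z_3<1$ and $|\operatorname{Im}z_3|<0.05$. The condition $z_1=1$ reads
$$\frac{0.9+iv_1}{0.81+v_1^2}=0.1+iv_2+z_3 .$$
It has a solution with $0.09<v_1<0.3$ and $|v_2|<0.39$. This is an interior zero of $\Delta$, and it has rank two because $z_2=0.9-iv_1$ is not real. A $1/\tau$ tail makes the mean diverge only logarithmically, so a finite set of realizations can easily miss it.

We now compute $W_c$ at the band center, where $\zeta=1$. Define
$$a=\eta+iw,\qquad \alpha=\arg a,\qquad g_u(y)=1\big/\,\overline{(y+\eta+iu)} .$$
Let $s>0$ solve $s(1+s)|a|^2=1$. Put $P=sa$, so that $g_w(P)=P$, and put $c_0=\eta s|a|\sin\alpha\cos\alpha$. Products and powers of the maps $g_u$ denote composition.

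**Theorem 2.** *Let $E=0$ and $0<\eta<1$.*

*(a) We have*
$$W_c\ge\frac{2\eta^{3/2}}{\sqrt{1-\eta}},\quad\text{with equality for }\tfrac12\le\eta<1 .$$

*(b) For every $\eta$, $W_c$ is the least $W$ for which*
$$g_{-w}^{\,j}\;g_{u'}\,(g_{-w}\,g_w)^l\,g_u(P)=1 \tag{7}$$
*has a solution with $u,u'\in[-w,w]$ and integers $0\le j,l\le1+\alpha/c_0$.*

*Proof.* Set $y_n=z_n$ for odd $n$, $y_n=\bar z_n$ for even $n$, and $u_n=(-1)^nv_n$. Then (1) becomes $y_n=g_{u_n}(y_{n+1})$. The set $K$ is symmetric under conjugation, contains $P$, and equals $\bigcup_{|u|\le w}g_u(K)$. It lies in the invariant sector $|\arg y|\le\alpha$.

(a) Let $\mathcal D$ be the closed disc with diameter $[0,\,1/(\eta+\eta s)]$, and $\mathcal D'$ the one with diameter $[0,\,1/(\eta s)]$. Their radii, and also their centers, differ by $h=|a|^2/2\eta$. For $|u|\le w$ we have $(h-\eta)^2+u^2\le h^2$, so $\mathcal D+\eta+iu\subset\mathcal D'$.

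It follows that $g_u$ maps $\mathcal D$ into the half-plane $\operatorname{Re}y\ge\eta s$. It also maps that half-plane into $\mathcal D$. Their intersection is invariant and contains $P$, so
$$K\subset\mathcal D\cap\{\operatorname{Re}y\ge\eta s\}. \tag{8}$$
Thus $1\in K$ requires $\eta(1+s)\le1$, which is equivalent to $w^2\ge\eta^3/(1-\eta)$. At equality $s=(1-\eta)/\eta$ and $g_{-sw}(P)=1$. The value $u=-sw$ is allowed when $\eta\ge1/2$.

(b) Any solution of (7) gives $1\in K$, and hence $W\ge W_c$. For the converse, fix $W<W_c$ and let $y_1$ be a point of $K$ nearest to $1$, with $\operatorname{Im}y_1\ge0$. We show that $y_1$ has the form of the left side of (7).

*Step 1: choice of the sequence.* We can choose $y_n\in K$ with $y_n=g_{u_n}(y_{n+1})$ and $\theta_n=\arg y_n\in[0,\alpha]$ for all $n$. Indeed, suppose $\operatorname{Im}y_n\ge0$ but $\operatorname{Im}y_{n+1}<0$. Then $u_n\ge|\operatorname{Im}y_{n+1}|$. The pair $(\bar y_{n+1},\,u_n+2\operatorname{Im}y_{n+1})$ is therefore allowed, and it gives the same $y_n$.

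Since $\theta_n=\arg(y_{n+1}+\eta+iu_n)$, the following hold.

- If $u_n=w$, then $\theta_n\ge\theta_{n+1}$, strictly unless $\theta_{n+1}=\alpha$.
- If $u_n<w$, then $\theta_n<\alpha$.
- If $u_n=-w$, then $\theta_n\le\theta_{n+1}-c_0$. This follows from $\sin(\theta_{n+1}-\theta_n)=|a||y_n|\sin(\alpha+\theta_{n+1})$ and (8).

*Step 2: optimality.* Put $\nu_1=1-y_1$, $\nu_{n+1}=-\bar\nu_ny_n^2$ and $\beta_n=\arg\nu_n$. The branches can be chosen so that
$$\beta_n+\beta_{n+1}=\pi+2\theta_n\in[\pi,2\pi). \tag{9}$$
By the chain rule, changing $y_n+iu_{n-1}$ by $\delta$ lowers $|1-y_1|^2$ by $2\operatorname{Re}(\bar\nu_n\delta)+O(|\delta|^2)$. Minimality therefore forces
$$u_{n-1}=w\,\operatorname{sign}(\sin\beta_n)\qquad\text{whenever }\sin\beta_n\ne0. \tag{10}$$

Minimality also excludes the case $\theta_n=0$, $\beta_n\equiv\pi\pmod{2\pi}$ for $n\ge2$. In that case $u_n\le0\le u_{n-1}$. Raising $u_n$ slightly lowers $\operatorname{Re}y_n$ and makes $\operatorname{Im}y_n$ positive. Lowering $u_{n-1}$ cancels the imaginary part. The net change $\delta$ is real and negative, so it would bring $y_1$ closer to $1$.

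*Step 3: three types of pair.* Consider the pair $(\beta_n,\beta_{n+1})$, and call $\beta_n$ *active*, since it enters (10). When $n$ is lowered by one, the other angle is replaced by
$$\beta_{n-1}=\beta_{n+1}+2(\theta_{n-1}-\theta_n),$$
which becomes active in turn.

We may shift the two angles by opposite multiples of $2\pi$. Naming them $p$ and $q$ in a suitable order, we can then arrange $0\le q-p\le2\pi$. By (9), each pair is of one of three types, distinguished by the signs of the two sines:
$$\text{I: }0<p<\pi,\ 0<q\le\pi;\qquad \text{II: }0<p<\pi<q<2\pi;\qquad \text{III: }-\pi<p\le0,\ \pi\le q<2\pi .$$
Step 1, (9) and (10) give the following transitions as $n$ decreases.

- **Type I.** If the active angle lies in $(0,\pi)$, then $u=w$, and the other angle does not decrease. The next type is I or II. If the active angle is $\pi$, then $u$ is unrestricted and the new angle is $2\theta_{n-1}$. The next type is I, or III if $\theta_{n-1}=0$.
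- **Type II.** If $p$ is active, then $u=w$ and the type stays II. If $q$ is active, then $u=-w$ and $p$ drops by at least $2c_0$. The type stays II until $p\le0$, when it becomes III with $p$ active.
- **Type III.** An active $q=\pi$ would force $p=0$ and $\theta_n=0$, which Step 2 excludes. An active $p=0$ leaves $u$ unrestricted and gives a new $q\in[\pi,2\pi)$. In all other cases $u=-w$, and the other angle strictly decreases. Thus type III persists, $p=0$ is active at most once, and $\theta$ drops by at least $c_0$ at every other step.

The types therefore occur in the order I, II, III, and runs of type II or III have bounded length. Hence the pair is of type I for all large $n$.

*Step 4: the form of the sequence.* Suppose that $u_m<w$ is chosen from a pair of type I. Then $\beta_{m+1}=\pi$ and $\beta_m=2\theta_m<2\alpha$. If $\theta_m=0$, the next pair is of type III. Otherwise, if $m>1$, we have $u_{m-1}=w$ and $\theta_{m-1}>\theta_m$. Then $\beta_{m-1}>\pi$ and type II is reached. Such a choice thus ends the run of type I. Consequently $u_n=w$ and $y_n=P$ for all large $n$.

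If $u_n=w$ for all $n$, then $y_1=P$ already has the required form. Otherwise let $m$ be the largest index with $u_m<w$. For $n>m$ we have $\theta_n=\alpha$, so the angles do not change and the pair at $m+1$ is of type I. By Step 3, the word $u_m,u_{m-1},\dots,u_1$ is an initial segment of
$$u;\quad(w,-w),\dots,(w,-w);\quad u';\quad-w,-w,\dots$$
Each pair $(w,-w)$ lowers $p$, initially at most $2\alpha$, by at least $2c_0$. Each final $-w$ lowers $\theta$ by at least $c_0$. This gives the bounds on $l$ and $j$. A word that stops before $u'$ also has the form (7), by taking $u'=w$ or using $P=g_w(P)$.

Finally let $W\uparrow W_c$. Scaling down a critical potential shows that $y_1\to1$. Along a subsequence $j$ and $l$ are constant while $u$ and $u'$ converge. The limit solves (7) at $W_c$. ∎

Equation (7) reduces an optimization over infinitely many site energies to finitely many algebraic problems. A constant $u_n$ is an alternating potential, that is, a Bragg mirror. An alternating $u_n$ is a flat potential. A critical sample therefore consists of a finite mirror next to the lead, a plateau, and a semi-infinite mirror, with one adjustable site at each junction.

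We turn to weak gain. Let $\Omega=0.27846\ldots$ solve $\Omega e^{\Omega+1}=1$, so that $\Omega$ is the Lambert function of $1/e$. Let $\mathcal M(k)$ be the average over $n$ of $|\cos(2n-1)k|$.

**Theorem 3.** *As $\eta\to0$ at fixed energy,*
$$W_c=\frac{\eta^2}{\mathcal M(k)\sin^2k}\,[1+o(1)]\qquad(E\ne0),$$
$$W_c=\sqrt{2/\Omega}\;\eta^{3/2}\,[1+O(\eta^{1/2})]\qquad(E=0).$$

For irrational $k/\pi$, $\mathcal M=2/\pi$. For $k=\pi p/q$ in lowest terms, $\mathcal M$ equals $1/[q\sin(\pi/2q)]$ if $q$ is odd, $2/[q\sin(\pi/q)]$ if $4$ divides $q$, and $(2/q)\cot(\pi/q)$ otherwise. It vanishes only at the band center. The weak-disorder anomaly there changes only a coefficient in the localization length [13], but it changes the exponent of $W_c$.

*Proof.* Use (6) with $a=\eta+iE$. Write $R_n=R(z_n)$, $\Lambda=-z_*^2$, $d=z_*+1/z_*$ and $h_n=iv_n/d$. Then (1) becomes
$$R_n=\Lambda\left[R_{n+1}+\frac{h_n(1-R_{n+1})^2}{1+h_n(1-R_{n+1})}\right]. \tag{11}$$
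For small $\eta$,
$$\Lambda=e^{2ik-\eta/\sin k+O(\eta^2)},\qquad d=2\sin k+O(\eta),\qquad R(\zeta)=\frac{\zeta\eta}{4\sin^2k}+O(\eta^2).$$
If $w=O(\eta^{3/2})$, a disc $|R|\le Cw/\eta$ is invariant under (11). Summing the geometric series gives, uniformly in $v$,
$$R_n=\sum_{m\ge n}\Lambda^{m-n+1}h_m+O(w^2/\eta^2). \tag{12}$$

*The case $E\ne0$.* It suffices to consider $w=O(\eta^2)$. By (12), $F=-2\bar\zeta\sin k\,[R_1-R(\zeta)]$ satisfies
$$F=\sum_{n\ge1}v_ne^{i(2n-1)k}e^{-n\eta/\sin k}+\frac{\eta}{2\sin k}+O(\eta^2).$$
The real part of the sum has modulus at most $w(\sin k/\eta)[\mathcal M+o(1)]$. So $F=0$ requires $w\ge w_0[1-o(1)]$, where $w_0=\eta^2/(2\mathcal M\sin^2k)$.

For the converse take
$$v_n=-w_0\big[\lambda_1\operatorname{sign}\cos(2n-1)k+\lambda_2\sin(2n-1)k\big].$$
The phases $(2n-1)k$ are distributed symmetrically about zero, and $\sin^2(2n-1)k$ has average $1/2$. Hence
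$$F=\frac{\eta}{2\sin k}\Big[1-\lambda_1-\frac{i\lambda_2}{2\mathcal M}+o(1)\Big].$$
By the Poincaré–Miranda theorem, $F$ has a zero in any fixed square around $(\lambda_1,\lambda_2)=(1,0)$ once $\eta$ is small. This gives the matching upper bound.

*The case $E=0$.* Put $w=b\eta^{3/2}$ with $b$ bounded. Now $\Lambda=-e^{-\kappa}$ with $\kappa=\eta+O(\eta^3)$. The fraction in (11) equals $h_n-2h_nR_{n+1}+O(\eta^{5/2})$. Inserting (12) gives
$$R_1=\frac idS_0+\frac2{d^2}\sum_{n\ge1}v_nS_n+O(\eta^{3/2}),\qquad S_n=\sum_{m>n}\Lambda^mv_m .$$
On each cell $2(j-1)\kappa\le\xi<2j\kappa$ define
$$U(\xi)=\frac{v_{2j}-v_{2j-1}}{2w},\qquad V(\xi)=\frac{v_{2j}+v_{2j-1}}{2w}.$$
The constraint $|v_n|\le w$ becomes $|U|+|V|\le1$. With $Y(\xi)=\int_\xi^\infty e^{-\xi'}U(\xi')\,d\xi'$, we have $S_n=(w/\kappa)Y(n\kappa)+O(we^{-n\kappa})$. Therefore
$$\begin{aligned}\operatorname{Im}[R_1-R(1)]&=\tfrac12\eta^{1/2}\,[\,bY(0)+O(\eta)\,],\\ \operatorname{Re}[R_1-R(1)]&=\tfrac14\eta\,\Big[\,2b^2\!\int_0^\infty VY\,d\xi-1+O(\eta^{1/2})\Big].\end{aligned} \tag{13}$$

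To bound the integral, define the continuous function
$$\Phi(\chi)=\begin{cases}\Omega(1+|\chi|),&|\chi|\le\Omega,\\ |\chi|\ln(1/|\chi|),&\Omega\le|\chi|\le1.\end{cases}$$
For $\chi\neq0$ it satisfies
$$\max(|\Phi'|,|\chi|)\le\Phi-\chi\Phi'.$$
On the first range the right side is $\Omega$. On the second it is $|\chi|$, and $|1+\ln|\chi||\le|\chi|$ there.

Take $\chi=e^\xi Y$, so that $|\chi|\le1$ and $\chi'=\chi-U$. The last inequality gives $[e^{-\xi}\Phi(\chi)]'\le-VY$ almost everywhere. This includes the set $\chi=0$, where $\chi'=0$ almost everywhere. Integrating,
$$\int_0^\infty VY\,d\xi\le\Phi(Y(0)).$$
If $R_1=R(1)$, then $b\ge1$ by Theorem 2(a), and (13) gives $Y(0)=O(\eta)$. Hence $2b^2\Omega\ge1-O(\eta^{1/2})$.

For the converse take $(U,V)=(-1,0)$ for $\xi<\xi_1$, then $(0,1)$ on an interval of length $1+\Omega$, and $(1,0)$ afterwards. Direct integration gives
$$Y(0)=(1+\Omega)e^{-\xi_1}-1,\qquad\int_0^\infty VY\,d\xi=\Omega[1+Y(0)].$$
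Averaging $U$ and $V$ over each cell changes these values by $O(\eta)$. It produces an allowed potential that depends continuously on $(\xi_1,b)$. Consider the rectangle
$$|\xi_1-\ln(1+\Omega)|\le\eta^{1/2},\qquad|b-(2\Omega)^{-1/2}|\le C\eta^{1/2}.$$
For large $C$ and small $\eta$, the first expression in (13) has opposite signs on the two $\xi_1$-edges, and the second on the two $b$-edges. The Poincaré–Miranda theorem gives a common zero. Since $W=2b\eta^{3/2}$, the theorem follows. ∎

The weak-disorder limit underlying the RPA keeps $\eta/W^2$ fixed. Theorem 3 shows that this limit lies far above $W_c$, which explains why the RPA sees only the divergent regime.

We finally consider the stationary distribution of the reflectance.

**Theorem 4.** *For $W\ne W_c$, $r$ converges in probability as $N\to\infty$ to*
$$r_\infty=1+\frac{4\sin k\,\operatorname{Re}Z}{|Z-\zeta|^2}.$$
*This variable is bounded for $W<W_c$, and $\operatorname{Prob}(r_\infty>\tau)\asymp1/\tau$ for $W>W_c$. If $E=0$, $\eta\ge\frac12$, $\eta^2+w^2\ge\frac12$ and $W<W_c$, the upper edge of its support is exactly*
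$$r_{\max}=\Big(\frac{B+1}{B-1}\Big)^2,\qquad B=\frac\eta2\left(1+\sqrt{1+\frac4{\eta^2+w^2}}\right).$$

*Proof.* For $W<W_c$, convergence and boundedness follow from (3).

Let $W>W_c$. By Lemma 2, every point of the compact set $Z^{-1}(\zeta)$ has a product neighborhood on which $Z$ is injective in two suitable coordinates. Its Jacobian is bounded below there, uniformly in the other coordinates. A finite cover and Fubini's theorem give $\operatorname{Prob}(|Z-\zeta|<\delta)\le C\delta^2$. A neighborhood of $v^*$ gives the matching lower bound, and the tail follows. Since $x-Z\to0$ and $x'$ has the same law as $x$, convergence again follows from (3).

For the last claim, $B=\eta(1+s)>1$ by Theorem 2(a), or trivially if $\eta\geq1$. The derivation of (8) holds for all $\eta$, so $Z$ lies in the disc with diameter $[0,1/B]$. On this disc $r_\infty$ is largest at $Z=1/B$. That point equals $g_{-sw}(P)$, and it belongs to $K$ because $\eta^2+w^2\ge\frac12$ means $s\le1$. ∎

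Since $B>\eta$, we have $r_{\max}\to1$ as $\eta\to\infty$. This proves the collapse of $P_s(r)$ onto $r=1$ observed in Ref. [5].

## IV. CONCLUSIONS

A long amplifying chain with bounded disorder has two regimes. Below $W_c$ the mean transmittance is finite, its relative variance grows exponentially with length, and the reflectance is bounded. Above $W_c$ the means of both quantities are infinite. The numerical conclusion of Ref. [5] describes the first regime, although its parameters lie in the second. The divergence predicted by the RPA occurs, for long chains, in the second regime and not in the first.

At the band center the boundary is given for all gains by Eq. (7), and in closed form for $\eta\ge1/2$. For weak gain it scales as $\eta^{3/2}$ there and as $\eta^2$ at all other energies in the band. We have not determined the behavior exactly at $W=W_c$, the behavior of short chains, or the exact boundary at finite gain away from the band center.

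## REFERENCES

[1] Z. Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[2] J. C. J. Paasschens, T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[3] P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).

[4] V. Freilikher, M. Pustilnik and I. Yurkevich, arXiv:cond-mat/9605090.

[5] S. K. Joshi and A. M. Jayannavar, arXiv:cond-mat/9712250; see also Phys. Rev. B **56**, 12038 (1997).

[6] X. Jiang and C. M. Soukoulis, Phys. Rev. B **59**, 6159 (1999).

[7] J. Heinrichs, arXiv:cond-mat/0505555.

[8] Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574; Y. V. Fyodorov, arXiv:2608.15562.

[9] T. G. Tsironis and A. L. Moustakas, arXiv:2008.10484.

[10] W. B. Jones and W. J. Thron, *Continued Fractions: Analytic Theory and Applications* (Addison-Wesley, 1980).

[11] I. M. Karabash, H. Koch and I. V. Verbytskyi, arXiv:1808.09186; see also B. Osting and M. I. Weinstein, arXiv:1301.3600.

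[12] X. Jiang, Q. Li and C. M. Soukoulis, arXiv:cond-mat/9904309.

[13] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981).
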